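\documentclass[aps,pra,amsmath,amssymb,twocolumn]{revtex4-1}

\begin{document}

\title{Stable perfect transmission in locally symmetric one-dimensional potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all perfect transmission resonances of a globally asymmetric one-dimensional array that survive small deformations of its building blocks. For generic blocks these are the only resonances. No assumption is made on the form of the resonant state.
The resonances lie at hard-wall levels of the array, and their quantum numbers fill residue classes that are computed from the order of the blocks alone. One stable resonance therefore implies infinitely many, for all shapes and widths of the blocks.
If the multiplicities of the blocks are coprime, there is no stable resonance. If their greatest common divisor is prime, there is none unless the array is periodic.
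We also identify which resonances with locally symmetric density occur without tuning, and use local parity to construct stable resonances that arise neither from global mirror symmetry nor from the Bloch phase of a repeated cell.
For almost all rectangular barriers, Fibonacci arrays of five or more units have no perfect transmission at any energy.
\end{abstract}

\maketitle

\section{Introduction}

A symmetry can turn a coincidence into a rule, and perfect transmission in one dimension is a basic example.
The vanishing of the complex reflection amplitude imposes two real conditions, which cannot normally be met by varying the energy alone.
Global mirror symmetry removes one of them~\cite{Sweeney,Kiorpelidis}, and periodic repetition of any cell also produces perfect transmission resonances (PTRs)~\cite{Sprung,Griffiths}.
Aperiodic layered structures generally have neither property.
They are, however, assembled from a few repeated units, and so retain inversion and translation symmetries in finite domains~\cite{Invariants}.

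Kalozoumis, Morfonios, Diakonos and Schmelcher~\cite{Source} connected such local parity (LP) symmetry to transport.
They showed that a PTR which resonates within mirror symmetric parts of a potential occurs exactly when the probability density is nodeless and symmetric in each part.
Later work covered PTRs with asymmetric density by a sum rule for non-local currents~\cite{Photonic,Currents}, and Zhukovsky gave matching conditions for two stacked structures~\cite{Zhukovsky}.
These criteria test a given potential at a given energy.
They do not say whether an array has any such energy, or whether it keeps it when the units are slightly altered.
On this question there are particular asymmetric families with PTRs~\cite{Axel,Hsueh,Nava,Grigoriev}, and asymmetric perturbations designed to preserve chosen PTRs to first order~\cite{Kiorpelidis}.
Counting parameters does not settle it, because repeated units can make the two conditions dependent.

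Here we answer the question for every finite arrangement of units without global mirror symmetry.
We prove that (i) the PTRs which are stable under deformation of the units are the hard-wall levels $E_n>0$ with $n$ in a periodic set of integers fixed by the arrangement, and that (ii) for generic units there is no other PTR at any energy.
This is a necessary and sufficient condition free of the restriction in Ref.~\cite{Source} to states resonating within symmetric parts.
It yields arithmetic selection rules, and it shows when the resonances of Ref.~\cite{Source} occur without tuning.

Section~\ref{arrays} attaches a polynomial to each arrangement.
Section~\ref{scattering} derives the classification and the selection rules.
Section~\ref{design} constructs stable PTRs by LP transformations and treats piecewise constant potentials.
Conclusions follow in Sec.~\ref{conclusion}, and the genericity lemma is proved in the Appendix.

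\section{Locally symmetric arrays \label{arrays}}

We use $\psi''=2(V-E)\psi$ with $E=k^2/2$.
The potential vanishes outside $[0,L]$ and consists there of $N$ adjacent units.
A unit of type $a=1,\dots,m$ has a width $L_a>0$ and a bounded real profile $v_a$.
Each type is declared either \emph{symmetric}, meaning that its profile is required to be even about its center, or \emph{unconstrained}.
We write $\bar a$ for the mirror image of $a$, with $\bar a=a$ for symmetric types.

The array is described by a word $w=c_1\cdots c_N$ in the letters $a,\bar a$.
Let $N_a\geq1$ count the units of type $a$ in either orientation, and put
\begin{equation}
g=\gcd(N_1,\dots,N_m).
\end{equation}
The word is a \emph{palindrome} if it equals $\bar w=\bar c_N\cdots\bar c_1$.
A \emph{block} is a string of consecutive letters.

A deformation changes the profiles $v_a$, keeping the widths fixed and the symmetric types symmetric.
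It thus preserves all local symmetries expressed by $w$.
We measure its size in the supremum norm.
A PTR at $E_0>0$ is \emph{stable} if, for every $\varepsilon>0$, each sufficiently small deformation leaves a PTR within $\varepsilon$ of $E_0$.
A property holds for \emph{generic} profiles if it holds on a countable intersection of open dense sets. Such an intersection is dense by Baire's theorem.

The potentials of Ref.~\cite{Source} are arrays of symmetric types.
A gap between scatterers counts as a unit of zero profile and is deformed like any other.
Gaps of equal length may instead be shared between the neighboring units and kept potential-free, because our proofs also allow deformations to be confined to a fixed central subinterval of each unit.

The transfer matrices of $a$ and $\bar a$, acting on $(\psi,\psi')^T$, are real and unimodular:
\begin{equation}
S_a=\begin{pmatrix}\alpha_a&\beta_a\\ \gamma_a&\delta_a\end{pmatrix},\qquad
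S_{\bar a}=\bar S_a=\begin{pmatrix}\delta_a&\beta_a\\ \gamma_a&\alpha_a\end{pmatrix},
\label{S}
\end{equation}
with $\alpha_a=\delta_a$ for symmetric types.
The array has the matrix $M=M_w=S_{c_N}\cdots S_{c_1}$.
Transmission is perfect when $M$ maps $(1,ik)^T$ to a multiple of itself, that is, when
\begin{equation}
\Delta=M_{11}-M_{22},\qquad \Gamma=M_{21}+2EM_{12}
\label{PTR}
\end{equation}
both vanish.

We now regard the entries in Eq.~(\ref{S}) as independent variables, keeping $\alpha_a=\delta_a$ for symmetric types but dropping the condition on the determinant.
The entries of $M$ become polynomials with rational coefficients, homogeneous of degree $N_a$ in the variables of type $a$.
Conjugation by a diagonal matrix shows that $M_{12}$ is also homogeneous under $\beta_a\to\mu\beta_a$, $\gamma_a\to\gamma_a/\mu$ for all $a$ together.
Every factor of $M_{12}$ inherits these homogeneities.

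\emph{Lemma 1.} The polynomial $\Delta$ is zero if and only if $w$ is a palindrome.

\emph{Proof.} Exchanging diagonal entries reverses the order of matrix products, so $\Delta=0$ means $M_w=M_{\bar w}$.
It suffices to show that different words give different polynomial matrices.
The matrices $U=\bigl(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\bigr)$ and $U^T$ are unchanged by the bar.
Different strings of them have different products: on applying a product to $(1,1)^T$, the larger component reveals the leftmost factor.
Substitute for the $S_a$ strings of one common length, palindromic exactly for the symmetric types.
Choose them so that, with reversed strings for mirror images, all letters receive different strings.
Different words then give different matrices. $\square$

The central object is the greatest common divisor
\begin{equation}
F_w=\gcd(\Delta,\,M_{12},\,M_{21}),
\label{F}
\end{equation}
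defined up to a rational constant.
To extract discrete data from it, let a superscript $\circ$ denote the substitution
\begin{equation}
\alpha_a=\delta_a=\frac{z_a+1}{2},\qquad \beta_a=\gamma_a=\frac{z_a-1}{2}.
\label{circ}
\end{equation}
All $S_a$ then have the eigenvectors $(1,\pm1)^T$, with eigenvalues $z_a$ and $1$. Hence
\begin{equation}
M_{12}^\circ=\frac{\tau^g-1}{2},\qquad \tau=\prod_a z_a^{N_a/g}.
\end{equation}
The exponents $N_a/g$ are coprime, so an invertible monomial change of variables makes $\tau$ one of the variables.
The irreducible factors of $\tau^g-1$ are therefore the cyclotomic polynomials $\Phi_d(\tau)$ with $d\mid g$.
For every factor $G$ of $M_{12}$, the polynomial $G^\circ$ is a constant times a product of some of them.
In particular,
\begin{equation}
F_w^\circ=\mathrm{const}\times\prod_{d\in D(w)}\Phi_d(\tau)
\label{D}
\end{equation}
defines a set $D(w)$ of divisors of $g$, possibly empty.
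The integers $n\geq1$ for which $F_w^\circ$ vanishes at $\tau=e^{2\pi i n/g}$ form the set
\begin{equation}
\mathcal N(w)=\Bigl\{n\geq1:\ \frac{g}{\gcd(n,g)}\in D(w)\Bigr\}.
\label{N}
\end{equation}
It is obtained from $w$ by finite algebra, without reference to profiles, widths or energy.

\section{Scattering \label{scattering}}

For a polynomial $G$ we write $G(E)$ for its value on the physical matrices $S_a(E)$.
Let $E_1<E_2<\cdots$ be the levels of the array between hard walls at $x=0$ and $x=L$.
We use three standard facts~\cite{Poeschel}.
The $E_n$ are the zeros of $M_{12}(E)$, and these zeros are simple.
The $n$th eigenfunction has $n-1$ interior nodes.
A change of potential moves $E_n$ by at most its supremum norm.

\subsection{Levels with scalar transfer matrix}

We first show that the levels are shared among the factors of $M_{12}$ in the same way for all potentials.

\emph{Lemma 2.} Let $G$ be a factor of $M_{12}$. For all widths and profiles, $G(E)=0$ if and only if $E=E_n$ for an $n$ such that $G^\circ$ vanishes at $\tau=e^{2\pi in/g}$.

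\emph{Proof.} Write $M_{12}=GH$.
Every zero of $G(E)$ is a level.
At each level exactly one of $G(E)$ and $H(E)$ vanishes, since the zero of their product is simple.

Fix $n$ and follow $E_n$ along the potentials $\lambda V$, $0\leq\lambda\leq1$.
The values of $\lambda$ with $G(E_n)=0$ and those with $H(E_n)=0$ form disjoint closed sets covering $[0,1]$.
One of them is empty, so the question can be decided at $V=0$.

There $k=n\pi/L$ and, with $\theta_a=kL_a$,
\[
\alpha_a=\delta_a=\cos\theta_a,\quad \beta_a=\frac{\sin\theta_a}{k},\quad \gamma_a=-k\sin\theta_a .
\]
Multiply each $\beta_a$ by $ik$, divide each $\gamma_a$ by $ik$, and then multiply $S_a$ by $e^{i\theta_a}$.
By homogeneity, $G$ changes by a nonzero factor.
The result is Eq.~(\ref{circ}) with $z_a=e^{2i\theta_a}$, for which $\tau=e^{2ikL/g}=e^{2\pi in/g}$. $\square$

Taking $G=F_w$, we see that the zeros of $F_w(E)$ are the levels with $n\in\mathcal N(w)$.
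At such a level $M$ is scalar by Eq.~(\ref{F}), and hence equals $\pm\openone$.
The sign is that of $\psi'(L)/\psi'(0)$ for the hard-wall eigenfunction, so
\begin{equation}
M(E_n)=(-1)^n\openone,\qquad n\in\mathcal N(w).
\label{unit}
\end{equation}

\subsection{Perfect transmission resonances}

For a palindrome, $\Delta=0$ and each sign change of $\Gamma(E)$ at positive energy is a stable PTR.
This is the known protection by global parity~\cite{Sweeney,Kiorpelidis}.
For all other words we need the following statement, proved in the Appendix.

\emph{Lemma 3.} Let $P_1,\dots,P_r$ be polynomials with rational coefficients in $E$ and the entries of the $S_a$, each homogeneous in the variables of each type. Suppose they have no common nonconstant factor. Then, for any widths and generic profiles, they have no common zero at any $E>0$.

The main result follows.

\medskip
\emph{Theorem.} Let $w$ be any word that is not a palindrome, and let the widths be arbitrary.

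(i) For all profiles, there is a stable PTR at $E>0$ \emph{if and only if} $E=E_n$ with $n\in\mathcal N(w)$. The transfer matrix there is $(-1)^n\openone$.

(ii) For generic profiles, there is no other PTR.
\medskip

\emph{Proof.} Equation~(\ref{unit}) holds for all profiles and $E_n$ depends continuously on them.
Each positive $E_n$ with $n\in\mathcal N(w)$ is therefore a stable PTR.

By Lemma 1, $\Delta/F_w$ is a nonzero polynomial that does not contain $E$.
A common factor of $\Delta/F_w$ and $\Gamma/F_w$ is thus free of $E$.
It then divides both $M_{21}/F_w$ and $M_{12}/F_w$, and is constant by Eq.~(\ref{F}).
Lemma 3 shows that, for generic profiles, $\Delta(E)=\Gamma(E)=0$ forces $F_w(E)=0$.
With Lemma 2 this proves (ii).

Finally, let arbitrary profiles have a stable PTR at $E$, and approximate them by generic ones.
The approximating arrays have PTRs tending to $E$, which by (ii) are levels with labels in $\mathcal N(w)$.
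The distance of these levels from the corresponding original levels tends to zero.
Since $\{E_n:n\in\mathcal N(w)\}$ is closed, it contains $E$. $\square$

Thus a single PTR that survives small deformations of one asymmetric array implies an infinite series of PTRs in every array with the same word.
As $E_n=(n\pi/L)^2/2+O(1)$, the number of stable PTRs with wave number below $k$ is
\begin{equation}
\frac{kL}{\pi g}\sum_{d\in D(w)}\varphi(d)+O(1),
\end{equation}
where $\varphi$ is Euler's function.

Equation~(\ref{unit}) also says that the $n$th gap of the periodically continued array is closed.
Without local symmetry constraints all gaps are generically open~\cite{Simon}. Closed gaps of discrete operators are studied in Ref.~\cite{Arroyo}.

\subsection{Selection rules \label{rules}}

Often $D(w)$ can be found without computing $F_w$.
Let $\mathbf N=(N_1,\dots,N_m)$, and let the vector $\mathbf b_j$ count the types among $c_1,\dots,c_{j-1}$.
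Call positions $j$ and $j'$ equivalent if $c_j=c_{j'}$ and $\mathbf b_j-\mathbf b_{j'}=l\,\mathbf N/g$ for an integer $l$. In that case $j-j'=lN/g$.
Each equivalence class $C$ defines a polynomial
\begin{equation}
Q_C(X)=\sum_{j\in C}X^{\lfloor (j-1)g/N\rfloor}
\end{equation}
of degree less than $g$, with coefficients $0$ and $1$.
We claim that, for every word,
\begin{equation}
d\in D(w)\ \Longrightarrow\ \Phi_d\ \text{divides every } Q_C .
\label{rule}
\end{equation}

To prove this, take $n=g/d\in\mathcal N(w)$ and the potential $\lambda V$ with small $\lambda>0$.
By Eq.~(\ref{unit}), the reflection amplitude $(\lambda/ik)\int e^{ikx}V\psi\,dx$ vanishes at its $n$th level.
Dividing by $\lambda$ and letting $\lambda\to0$ gives
\[
\int_0^L V(x)\,e^{2\pi inx/L}\,dx=0
\]
for all profiles and widths.
The Fourier amplitude of a unit about its center is an arbitrary real number for a symmetric type.
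For an unconstrained type it is an arbitrary complex number, and the mirror image has the conjugate amplitude.
Hence, separately for each letter $c$,
\begin{equation}
\sum_{j:\,c_j=c}e^{2\pi in\,\mathbf b_j\cdot\boldsymbol\xi}=0,\qquad \xi_a=L_a/L .
\label{structure}
\end{equation}
Here $\boldsymbol\xi$ ranges over an open subset of the hyperplane $\mathbf N\cdot\boldsymbol\xi=1$.
Two terms are proportional on this set exactly when their positions are equivalent, and their ratio is then $e^{2\pi il/d}$.
Pairwise nonproportional exponentials are linearly independent.
Thus $Q_C(e^{2\pi i/d})=0$ for every class, which is Eq.~(\ref{rule}).

Three rules result.

(a) \emph{The divisor $1$ never belongs to $D(w)$,} because $Q_C(1)>0$.
In particular, a non-palindromic array with $g=1$ has no stable PTR, and generically no PTR at all.

(b) \emph{If $g$ is a power of a prime $p$ and $g\in D(w)$, then $w=u^p$ for some block $u$.}
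Indeed, $\Phi_g(X)=\sum_{i=0}^{p-1}X^{ig/p}$, and $Q_C/\Phi_g$ has degree less than $g/p$.
The $g$ coefficients of $Q_C$ therefore have period $g/p$, and so $c_{j+N/p}=c_j$.

(c) \emph{If $g$ is prime, a non-palindromic array has stable PTRs if and only if $w=u^g$.}
Necessity follows from (a) and (b).
Conversely, the Cayley--Hamilton theorem gives $M_u^g=fM_u+\tilde f\openone$ with polynomials $f,\tilde f$, where $f^\circ=(\tau^g-1)/(\tau-1)$.
Since $f$ divides $F_w$, we have $D(w)=\{g\}$.
These are the familiar PTRs of a finite periodic array~\cite{Sprung,Griffiths}.

\subsection{Resonances with LP symmetric density}

Let a non-palindromic word be cut into palindromes, $w=u_1\cdots u_r$.
These are the resonators of Ref.~\cite{Source}.
By the theorem of that paper, the PTRs whose density is symmetric in each resonator occur at the energies where every $u_i$ is transparent.
They are the common zeros of the $\Gamma_{u_i}(E)$.

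Put $G=\gcd(F_{u_1},\dots,F_{u_r})$.
Modulo $G$ each $M_{u_i}$ is scalar, and so is their product.
Hence $G$ divides $\Delta_w$ and all $\Gamma_{u_i}$.
Conversely, a common divisor of these polynomials is free of $E$, because $\Delta_w\neq0$.
It then divides the off-diagonal entries of each $M_{u_i}$, and so divides $G$, because $\Delta_{u_i}=0$.
Therefore Lemma 3 applies to $\Delta_w/G$ and the $\Gamma_{u_i}/G$.
Transparency of all resonators implies $\Delta_w(E)=0$, and we conclude:

\emph{For generic profiles, the PTRs with density symmetric in each $u_i$ are exactly the positive zeros of $G(E)$.}

At such a zero every resonator has the matrix $\pm\openone$.
By Lemma 2, $G^\circ$ is then a nonconstant polynomial in the monomial $\tau$ of each $u_i$, so these monomials coincide.
All resonators must therefore contain the types in the same proportions. By rule (a), the multiplicities within each must also have a common divisor greater than one.
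An example is $u_1=(ABBA)^2$, $u_2=(BAAB)^2$ with symmetric $A,B$, where the common trace of $M_{ABBA}$ and $M_{BAAB}$ divides $G$.
Resonators of unequal composition can be made simultaneously transparent only by tuning.

\section{Design of stable PTRs through local parity \label{design}}

\subsection{Construction for arbitrary profiles}

Let $u$ be any block with $u\neq\bar u$, and let $W$ be an arbitrary sequence of $K\geq2$ blocks, each equal to $u$ or $\bar u$.
Inverting each block in place, which is the total LP transformation of Ref.~\cite{Source}, gives a sequence $W^\sharp$.
The array $w=WW^\sharp$ is a palindrome only if the sequence of $K$ choices reads the same backwards.

\emph{For every such $W$, the set $\mathcal N(WW^\sharp)$ contains all even $n$ not divisible by $2K$.}

The closest earlier construction joins a stack of two kinds of quarter-wave layers to its copy with the two kinds exchanged~\cite{Nava,Grigoriev,Zhukovsky}.
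That construction assumes equal optical thicknesses. Exchanging a block with its mirror image needs no condition on the profiles.

For the proof, denote the entries of $S=M_u$ by $\alpha,\beta,\gamma,\delta$, and put $P=M_W$.
Direct multiplication shows that
\begin{equation}
J=\begin{pmatrix}0&\beta\\ \gamma&0\end{pmatrix}
\quad\text{obeys}\quad JS=\bar SJ,\quad J\bar S=SJ,
\label{J}
\end{equation}
and $J^2=\beta\gamma\openone$.
Thus $M_{W^\sharp}=JPJ^{-1}$ and $M=(JP)^2/(\beta\gamma)$.
The Cayley--Hamilton theorem for $JP$ gives
\begin{equation}
M=(\det P)\openone+h(P)\,JP,\qquad h(P)=\frac{P_{12}}{\beta}+\frac{P_{21}}{\gamma}.
\label{h}
\end{equation}
Products of triangular matrices are triangular, so $\beta$ divides $P_{12}$ and $\gamma$ divides $P_{21}$.
Hence $h(P)$ is a polynomial, and by Eq.~(\ref{h}) it divides $F_w$.
With $\sigma=\tau^{g/(2K)}$, the substitution (\ref{circ}) yields
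\begin{equation}
h(P)^\circ=2\,\frac{\sigma^K-1}{\sigma-1}.
\end{equation}
At $\tau=e^{2\pi in/g}$ we have $\sigma=e^{i\pi n/K}$, which proves the statement.

These PTRs need not come from a cell whose Bloch phase is a rational multiple of $\pi$.
Consider one unconstrained unit $A$ and
\begin{equation}
w=AA\bar A\bar AA\;\bar A\bar AAA\bar A .
\label{ten}
\end{equation}
Here $P=S\bar S^2S^2$.
For physical matrices, with $s=\alpha+\delta$, we have $S^2=sS-\openone$ and $\bar S^2=s\bar S-\openone$.
The function $h$ is linear, with $h(S)=2$, $h(S^2)=h(S\bar S)=2s$ and $h(S\bar SS)=8\alpha\delta-2$.
The resonance condition $h(P)=0$ becomes
\begin{equation}
(4\alpha\delta-3)\,s^2+1=0 .
\label{curve}
\end{equation}

The trace of a block of $\ell$ units is invariant under diagonal conjugation, so it is a polynomial in $\alpha$, $\delta$ and $\beta\gamma=\alpha\delta-1$.
By Eq.~(\ref{J}) it is symmetric in $\alpha$ and $\delta$.
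Under Eq.~(\ref{curve}) it is therefore a Laurent polynomial in $s$ with rational coefficients.
The free solutions $\alpha=\delta=\cos(j\pi/5)$, $j=1,2$, give it the values $2\cos(\ell j\pi/5)$.
These two values differ for $1\leq\ell\leq9$, so the trace of every proper block is nonconstant.

Equation~(\ref{curve}) can be written as $(\alpha-\delta)^2=s^2-3+s^{-2}$.
It has real solutions near the free one for all $s$ slightly above $2\cos(\pi/5)$.
By the first step of the Appendix, weak profiles realize these solutions at the same energy.
For transcendental $s$, every proper block then has a transcendental trace.
The non-palindromic array (\ref{ten}) thus has a stable PTR at which no proper block has a Bloch phase commensurate with $\pi$.

\subsection{Piecewise constant potentials}

Let every type be a rectangular barrier or well of height $V_a$ and width $L_a$.
Such profiles are not generic, so they require a separate argument.

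\emph{If $w$ is not a palindrome, then for Lebesgue almost all $(V_a,L_a)$ the PTRs are exactly the positive $E_n$ with $n\in\mathcal N(w)$.}

With $\kappa_a^2=2(E-V_a)$, the entries are $\alpha_a=\cos\kappa_aL_a$, $\beta_a=\kappa_a^{-1}\sin\kappa_aL_a$ and $\gamma_a=-\kappa_a^2\beta_a$.
Where $\beta_a\neq0$, we can recover $\kappa_a^2=-\gamma_a/\beta_a$, and $\partial S_a/\partial L_a\neq0$.
At fixed $E$, the map $(V_a,L_a)\mapsto S_a$ is then a local diffeomorphism to the surface $\alpha_a^2-\beta_a\gamma_a=1$.
The condition $\beta_a=0$ defines the hypersurfaces $\kappa_aL_a=\pi,2\pi,\dots$, on which $S_a=\pm\openone$.

Consider the PTRs with $F_w\neq0$ in the $(2m+1)$-dimensional space of $(E,V_a,L_a)$.
Where no $\beta_a$ vanishes, they lie in a set of codimension at least two, by the second step of the Appendix applied to $\Delta/F_w$ and $\Gamma/F_w$.
The locus where two or more $\beta_a$ vanish has codimension at least two itself.
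Where exactly one vanishes, a PTR requires $\Gamma_{w'}=0$, with $w'$ the word obtained by deleting that type.
This word is nonempty because $w$ is not a palindrome, so $\Gamma_{w'}$ is a nonzero polynomial.
It is homogeneous in each remaining type, and those matrices vary freely, so it imposes a second condition.
All these PTRs therefore lie in countably many manifolds of dimension at most $2m-1$.
Their projection to the $2m$ parameters has measure zero, which proves the statement.

We apply it to three standard sequences of symmetric units $A,B$.
Each conclusion holds both for generic profiles and for almost all rectangular ones.

\emph{Fibonacci} ($A\to AB$, $B\to A$).
The multiplicities are consecutive Fibonacci numbers, so $g=1$.
From $ABAAB$ on, each generation begins with $ABAA$ and ends with $B$ or $BABA$, and is not a palindrome.
There is no PTR at any energy, despite the many decompositions into symmetric domains.
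Peaks that fall just short of unity were noted in an optical Fibonacci stack in Ref.~\cite{Zhukovsky}.

\emph{Period doubling} ($A\to AB$, $B\to AA$).
Here $N_A$ is odd and $N$ is a power of two, so again $g=1$.
From $AB$ on, each generation begins with $AB$ and ends with $AB$ or $AA$.
None is a palindrome, and there is no PTR.

\emph{Thue--Morse} ($A\to AB$, $B\to BA$).
The generation of length $2^r$, with $r\geq3$ odd, begins with $A$ and ends with $B$.
It has the form $WW^\sharp$ with $u=AB$ and $2K=g=2^{r-1}$.
All even $n$ not divisible by $2^{r-1}$ therefore belong to $\mathcal N(w)$.
Rule (a) excludes the multiples of $2^{r-1}$.
Rule (b) excludes odd $n$, since the two halves differ.
The existence of Thue--Morse resonances is known~\cite{Axel,Hsueh}. The present result shows that this list is complete.

\section{Conclusion \label{conclusion}}

Perfect transmission that withstands deformation of the units occurs either in a palindromic array or at a hard-wall level where the transfer matrix is $\pm\openone$.
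In a non-palindromic array these levels are selected by the order of the units alone, through Eqs.~(\ref{F})--(\ref{N}), and generically they are the only PTRs.
PTRs with LP symmetric density occur there without tuning only if all resonators have the same composition.
Local parity nevertheless supplies stable PTRs for arbitrary profiles when it maps one half of the array onto the other.

Two questions remain open.
For composite $g$, the set $D(w)$ is given by a finite computation, but we have no general description of it in terms of letter patterns.
Also, our necessity statements do not cover unequal gaps that are constrained to stay potential-free.
That smaller class of deformations leaves further PTRs intact, such as those of identical transparent barriers at arbitrary separations.

\begin{center}
{\bf APPENDIX}
\end{center}

The proof of Lemma 3 has three steps.
Let $\mathcal S_a$ be the manifold of real unimodular matrices allowed for type $a$.
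It has dimension three for an unconstrained type and two for a symmetric one.
Put $\mathcal X=(0,\infty)\times\prod_a\mathcal S_a$, with the energy as first coordinate.

\emph{Step 1: deformations move $S_a$ in every direction.}
Fix an energy and a profile.
Let $\phi,\chi$ be the solutions with initial data $(1,0)$ and $(0,1)$ at the left edge of the unit.
For the profile $v_a+\varepsilon\eta$, variation of constants gives
\begin{equation}
S_a^{-1}\frac{dS_a}{d\varepsilon}\Big|_{\varepsilon=0}
=2\int\eta\begin{pmatrix}-\phi\chi&-\chi^2\\ \phi^2&\phi\chi\end{pmatrix}dx .
\end{equation}
The functions $\phi^2,\phi\chi,\chi^2$ are linearly independent on every interval, because $(\chi/\phi)'=1/\phi^2\neq0$ wherever $\phi\neq0$.
The right-hand side therefore takes every real traceless value, even if $\eta$ is confined to a subinterval.
This settles unconstrained types.

For a symmetric type, $S_a=\bar HH$, where $H$ is the matrix of the left half.
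We can produce any variation $\dot H=YH$ with $Y$ traceless.
It gives $\dot S_a=\bar H(\bar Y+Y)H$.
Since $\bar Y+Y$ is an arbitrary off-diagonal matrix, these variations fill the two-dimensional tangent space.

\emph{Step 2: the common zeros have codimension at least two.}
Polynomials without a common factor over the rationals have none over the complex numbers, so their complex zero set has codimension at least two.
The dimension of a real algebraic set is at most that of the complex set with the same equations~\cite{BCR}.
The region where $E>0$ and all $\det S_a>0$ is the product of $\mathcal X$ with $m$ positive scale factors.
By homogeneity, the equations $P_i=0$ do not involve those factors.
Their common zero set $Z$ in $\mathcal X$ thus has codimension at least two.
Being semialgebraic, it is a finite union of smooth submanifolds of codimension at least two~\cite{BCR}.

\emph{Step 3: generic profiles avoid $Z$.}
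Let $I\subset(0,\infty)$ be a compact interval.
Let $\mathcal O_I$ be the set of profiles for which $(E,S_1(E),\dots,S_m(E))\notin Z$ for all $E\in I$.
It is open, because $Z$ is closed, $I$ is compact, and the matrices depend continuously on energy and profile.

To prove that it is dense, start from any profiles.
By Step 1, at each $E\in I$ finitely many deformations span the tangent space of $\prod_a\mathcal S_a$, and they still do so at nearby energies.
By compactness, one finite set $\eta_1,\dots,\eta_\nu$ serves all of $I$.
Deform the profiles by $\sum_i\varepsilon_i\eta_i$.
The smooth map
\[
(E,\boldsymbol\varepsilon)\longmapsto\bigl(E,S_1(E;\boldsymbol\varepsilon),\dots,S_m(E;\boldsymbol\varepsilon)\bigr)\in\mathcal X
\]
is a submersion for $E$ in a neighborhood of $I$ and $\boldsymbol\varepsilon$ in a small ball.
By Step 2, the preimage of $Z$ is a finite union of manifolds of dimension at most $\nu-1$.
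Its projection to the $\nu$ coordinates $\boldsymbol\varepsilon$ has measure zero.
Hence arbitrarily small deformations lead into $\mathcal O_I$.

The intersection of the open dense sets $\mathcal O_{[1/j,\,j]}$, $j=2,3,\dots$, is the required generic set. $\square$

\end{document}
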